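# Isotropy limits the spectral exponent and the front speed of 2D wave turbulence in a Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isotropy constrains a direct cascade in the driven 2D Gross–Pitaevskii equation, at any interaction strength and with no assumption about the phases of the waves. If the momentum distribution stays below an isotropic envelope $\propto k^{-\gamma}$, with $2<\gamma<4$, the time-averaged particle current through wavenumber $K$ is at most of order $K^{4-2\gamma+\delta}$, for any $\delta>0$. A constant energy flux therefore requires $\gamma\le3$, and a self-similar cascade front advances at most linearly in time. We also construct solutions showing that the exponent $4-2\gamma$ is optimal.

---

A turbulent cascade is characterised by a few exponents, which describe its spectrum and the way that spectrum spreads in time. For waves, these are usually obtained from a kinetic equation, derived for weak interactions and random phases [1,2]. Experiments need not satisfy either condition, so it is important to know what the equation of motion alone allows.

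This question is pressing for the two-dimensional (2D) Bose gas. Gałka *et al.* [3] shook a box-trapped gas along one axis and observed an isotropic momentum distribution, $n_{\bf k}\propto k^{-\gamma}$ with $\gamma=2.90(5)$, behind a front $k_{\rm cf}\propto t^{-\beta}$ with $\beta=-0.85(7)$. A later experiment found $\gamma=2.7(1)$ and an energy flux independent of the dissipation scale [4]. Kinetic theory instead gives $\gamma=2$ with logarithmic corrections [5–7]. The most recent such calculation [8] yields steeper apparent slopes over finite ranges, but its authors note that the experiments are not deep in the weakly nonlinear regime.

In this Letter, we bound both exponents directly from the Gross–Pitaevskii equation (GPE). The strategy is Onsager's for the Euler equation [9]: a field that is too regular cannot carry a flux to arbitrarily small scales. For the GPE, flux laws have been derived under an assumption of anomalous dissipation [10], and the spreading of energy has been bounded using Sobolev norms [11–13]. These norms see only the total population of each momentum shell. We show that isotropy, which spreads this population over the shell, leads to stronger limits.

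The standard picture of a developing cascade is dynamic scaling,

$$(t/t_0)^{-\alpha}\,n_{\bf k}(t)=n_{(t/t_0)^{\beta}{\bf k}}(t_0),\qquad \alpha=\gamma\beta. \tag{1}$$

The kinetic energy is then $\propto k_{\rm cf}^{4-\gamma}$, and a constant energy input gives [1,3,14]

$$\beta=-1/(4-\gamma). \tag{2}$$

This bookkeeping applies to any $\gamma<4$ and allows arbitrarily fast fronts. We will see that the dynamics cannot realise it for $\gamma>3$.

We consider $N$ atoms of mass $m$, with dimensionless interaction strength $\tilde g>0$, in a square box of size $L$ with hard or reflecting walls. We measure wavevectors in units of $k_{\rm F}=\pi/L$ and energies in units of $\hbar^2k_{\rm F}^2/(2m)$, and set $\hbar=1$. Reflection in the walls gives a periodic field, $\psi=\sum_{{\bf k}\in\mathbb Z^2}a_{\bf k}e^{i{\bf k}\cdot{\bf r}}$, which obeys

$$i\dot a_{\bf k}=(k^2-i\Gamma_{\bf k})a_{\bf k}+\sum_{{\bf k}_1-{\bf k}_2+{\bf k}_3={\bf k}}a_1a_2^*a_3+\sum_{\bf l}V_{{\bf k}-{\bf l}}(t)\,a_{\bf l}. \tag{3}$$

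Here $a_j=a_{{\bf k}_j}$, and the coupling is absorbed into $\psi$, so that $n_{\bf k}=|a_{\bf k}|^2$ sums to $2\tilde gN/\pi^2$, which need not be small. The loss rates $\Gamma_{\bf k}\ge0$ are arbitrary. The driving potential $V$ can be anisotropic, and includes the uniform oscillating force of Ref. [3]; the precise conditions are in the Supplemental material.

We express isotropy as an upper bound on every mode,

$$n_{\bf k}(t)\le A\,\langle k\rangle^{-\gamma},\qquad \langle k\rangle=\sqrt{1+k^2}. \tag{4}$$

This allows a condensate, any bounded angular modulation, and any correlations between modes.

To define the current, let $h_{\bf k}$ be $0$ for $k\le K/2$, $1$ for $k\ge K$, and linear in $k^2$ in between. The population beyond $K$ is $\mathcal N_K=\sum h_{\bf k}n_{\bf k}$. The net number of particles carried past $K$ by time $T$, including those subsequently lost, is

$$Q_K(T)=\mathcal N_K(T)-\mathcal N_K(0)+2\int_0^T\sum_{\bf k}\Gamma_{\bf k}h_{\bf k}n_{\bf k}\,{\rm d}t. \tag{5}$$

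**Theorem 1.** *Let $2<\gamma<4$ and $\delta>0$. If Eq. (4) holds for $0\le t\le T$, then for every $K\ge1$*

$$|Q_K(T)|\le C\,(1+A)^p\,(1+T)\,K^{4-2\gamma+\delta}, \tag{6}$$

*where $C$ and $p$ depend only on $\gamma$, $\delta$ and the drive.*

Measured spectra are averages over many realisations, and the theorem extends to them. If the mean $n_{\bf k}$ obeys Eq. (4), and each higher moment of $n_{\bf k}$ is at most a fixed multiple of the corresponding power of the envelope (as for Gaussian fluctuations), then the mean of $|Q_K(T)|$ is at most a constant times $(1+T)K^{4-2\gamma+\delta}$.

The proofs are in the Supplemental material, but the exponent has a simple heuristic origin. At wavenumber $K$ there are about $K^4$ resonant quartets of modes, and each transfers particles at a rate of at most about $K^{-2\gamma}$. Resonances involving the condensate are individually stronger, $\sim K^{-3\gamma/2}$, but there are only about $K^2$ of them, so they contribute less for $\gamma<4$. Isotropy is crucial in this last step. If the population of a shell were concentrated in a few modes, the same estimate would give an energy flux $K^{5-3\gamma/2}$, which decays only for $\gamma>10/3$. That value corresponds to the Sobolev index $2/3$ reached in Ref. [11].

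We first apply Theorem 1 to the steady state. Let particles be lost only at $k\ge k_{\rm D}$. As in the experiments [4,14], define the energy flux $\epsilon$ as $k_{\rm D}^2$ times the particle-loss rate, here averaged over a time $T\ge1$ from the start of the drive. Setting $K=k_{\rm D}$ gives, for a fixed initial state and a fixed $A$,

$$\epsilon\le C\,k_{\rm D}^{\,6-2\gamma+\delta}. \tag{7}$$

For $\gamma>3$ the flux vanishes as $k_{\rm D}\to\infty$. (An envelope with $\gamma\ge4$ implies every shallower one, so it is excluded too.) **An isotropic cascade with a flux independent of $k_{\rm D}$ must therefore have $\gamma\le3$.**

We next turn to the times before any dissipation. A scaling state of the form of Eq. (1) obeys Eq. (4) with a constant $A$, and has $\mathcal N_{k_{\rm cf}}\ge c\,k_{\rm cf}^{2-\gamma}$ for some $c>0$; we take these two properties as its definition. By Theorem 1, delivering this population to the front takes a time of at least order $k_{\rm cf}^{\gamma-2-\delta}$. In addition, the drive can raise the energy at most linearly in time. Together these give

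$$-\beta\le\min\left\{\frac1{\gamma-2},\ \frac1{4-\gamma}\right\}\le1. \tag{8}$$

**The front is thus at most ballistic in momentum space, and this limit can be reached only for $\gamma=3$.** Equation (8) does not assume a constant flux. For $3<\gamma<4$ it contradicts Eq. (2), and the kinetic energy instead grows sublinearly, no faster than $t^{(4-\gamma)/(\gamma-2)+\delta}$.

The theorem also applies to decaying turbulence. If $n_{\bf k}\le A\langle k\rangle^{-4}$ and the front holds a fixed share of the energy, then $-\beta\le1/2$. The general bounds on Sobolev norms [12,13] give only $-\beta\le1$ in this case.

The exponent in Eq. (6) cannot be improved, even for exactly isotropic initial spectra.

**Theorem 2.** *Let $2<\gamma<4$ and $0<\delta<\gamma-2$, and set $V=\Gamma=0$. There are constants $A,c>0$ such that, for every sufficiently large $K$, Eq. (3) has a solution with the following properties. Its initial amplitudes depend only on $|{\bf k}|$, it obeys Eq. (4) for $0\le t\le K^{\gamma-2-\delta}$, and*

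$$Q_K(T)\ge c\,T\,K^{4-2\gamma} \tag{9}$$

*for every multiple $T$ of $\pi$ in this range.*

These solutions live in a periodic box or one with reflecting walls. For $\gamma=3$, they carry an energy flux $K^2Q_K/T\ge c$ across an arbitrarily large $K$, for almost the whole time $\sim K$ that a ballistic front would spend there. Hence no flux estimate based on Eq. (4) can lower the threshold $\gamma=3$. Note that each solution transfers particles across one scale, and is not itself a steady cascade.

The measured $\gamma=2.90(5)$ and $\beta=-0.85(7)$ lie just inside the limits $\gamma\le3$ and $\beta\ge-1$, and $\gamma=2.7(1)$ also lies within them. However, our bounds concern large $k$ at fixed $\tilde gN$, and their constants grow with $A$. They do not fix a slope fitted over a short range of $k$, so they do not establish that this proximity is more than a coincidence. We also take isotropy as an input, and do not prove that it emerges.

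In conclusion, we have shown that isotropy and dynamic scaling, the two phenomena observed in Ref. [3], are quantitatively linked: the first imposes limits on the exponents of the second, at any coupling. It would be interesting to determine whether a steady cascade can attain $\gamma=3$. Experimentally, one could test whether $\gamma$ approaches this value as the drive strength and trap depth are increased.

---

## Supplemental material

### Model and notation

We write $X\lesssim Y$ for $X\le CY$, where $C$ is independent of ${\bf k}$, $K$, $T$ and $\Gamma$. Until the section on the cascade front, it is also independent of the solution. We set $\sigma=\gamma/2\in(1,2)$. A lattice vector has *size* $R\in\{1,2,4,\dots\}$ if $R\le\langle k\rangle<2R$.

The potential is real, with $|V_{\bf q}(t)|+|\dot V_{\bf q}(t)|\le v_{\bf q}=v_{-\bf q}$ and $\sum v_{\bf q}<\infty$. We require that

$$\sum_{\bf l}v_{{\bf k}-{\bf l}}\langle l\rangle^{-s}\lesssim\langle k\rangle^{-s}\quad\text{for each }1<s<2. \tag{S1}$$

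This holds for a uniform force $F_0\sin(\omega_{\rm F}t)$ along $x$. The reflected potential is then $\propto|x|$, so $v_{\bf q}\lesssim\langle q\rangle^{-2}$ is supported on one axis. The terms with $|{\bf k}-{\bf l}|\le k/2$ sum to $O(\langle k\rangle^{-s})$, and the rest to $O(\langle k\rangle^{-2})$.

We consider solutions that are continuous in time with values in the Sobolev space $H^2$, whose squared norm is $\sum\langle k\rangle^4n_{\bf k}$. This makes the sums in Eq. (3) absolutely convergent. The $H^2$ norm does not enter the constants in Theorem 1.

For ${\bf k}_1-{\bf k}_2+{\bf k}_3={\bf k}$, the frequency mismatch is the even integer

$$\Omega=k_1^2-k_2^2+k_3^2-k^2=-2({\bf k}-{\bf k}_1)\cdot({\bf k}-{\bf k}_3).$$

We call a triple *trivial* if ${\bf k}_1={\bf k}$ or ${\bf k}_3={\bf k}$. The trivial triples contribute $(2\sum_{\bf l}n_{\bf l}-n_{\bf k})a_{\bf k}$ to Eq. (3).

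Lemmas 1 and 2 adapt established tools: lattice counting [15,16] and local well-posedness theory in Fourier–Lebesgue spaces [17,18]. We prove the versions needed here, which include the drive and are uniform in the loss rates.

### Counting resonances

**Lemma 1.** *Let $\eta>0$.*

*(a) A circle centred in $\frac12\mathbb Z^2$ has $O(D^\eta)$ lattice points in any disc of diameter $D\ge1$.*

*(b) For fixed ${\bf k}$ and $\Omega$, there are $O((RR')^{1+\eta})$ nontrivial triples whose two shortest vectors have sizes $R\le R'$.*

*Proof.* (a) Suppose there are at least three such points. They span a triangle of area at least $1/2$, so the radius $\rho$ of the circle is at most $D^3/2$. Each point gives a representation of the integer $4\rho^2\le D^6$ as a sum of two squares. An integer $n$ has $O(n^{\eta/6})$ such representations [19].

(b) If ${\bf k}_2$ is the shortest vector, choose it in $O(R^2)$ ways. Then ${\bf k}_1$ and ${\bf k}_3$ lie on a fixed circle centred at $({\bf k}+{\bf k}_2)/2$, and the shorter of them determines the other. By (a), there are $O(R^2R'^\eta)$ triples.

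Otherwise, by symmetry, ${\bf k}_1$ is the shortest. Fix ${\bf q}={\bf k}-{\bf k}_1\ne0$, and let ${\bf e}({\bf q})$ be the primitive lattice vector along ${\bf q}$. Both ${\bf k}_3$ and ${\bf k}_2={\bf k}_3-{\bf q}$ lie on fixed lines perpendicular to ${\bf q}$, on which lattice points are spaced by $|{\bf e}|$. This leaves $O(1+R'/|{\bf e}|)$ choices.

The vectors ${\bf q}$ lie in a disc of radius $O(R)$, in which each ${\bf e}$ occurs $O(1+R/|{\bf e}|)$ times. Therefore

$$\sum_{\bf q}\frac1{|{\bf e}({\bf q})|}\lesssim\sum_{0<|{\bf e}|\le R}\frac{R}{|{\bf e}|^2}+\frac{R^2}{R}\lesssim R\ln(2R),$$

and the total is $O(R^2+RR'\ln(2R))$. ∎

Now fix $\sigma_0\in(1,\sigma]$ and $0<\theta<(\sigma_0-1)/6$. Let $S_{\bf k}(\Omega)$ be the sum of $\langle k'\rangle^{-\sigma_0}\langle k''\rangle^{-\sigma_0}$ over nontrivial triples with mismatch $\Omega$, where ${\bf k}'$ and ${\bf k}''$ are the two shortest vectors.

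For given $R$ and $R'$ there are $O((RR')^2)$ triples in all, and $O((RR')^{1+\eta})$ for each $\Omega$. With $r=1/(3\theta)$, their number, as a function of $\Omega$, thus has $\ell^r$ norm $O((RR')^{1+\eta+6\theta})$. For small $\eta$ this exponent is below $\sigma_0$, and summing over $R$ and $R'$ gives $\|S_{\bf k}\|_{\ell^r}\lesssim1$. Hölder's inequality then gives

$$\sup_{{\bf k},\ \lambda\in\mathbb R}\ \sum_\Omega S_{\bf k}(\Omega)\,\langle\lambda+\Omega\rangle^{2\theta-1}\lesssim1. \tag{S2}$$

### Short-time control of the amplitudes

For a function of time with Fourier transform $\hat u(\lambda)=\int e^{-i\lambda t}u\,{\rm d}t$, define

$$\|u\|=\int|\hat u(\lambda)|\,{\rm d}\lambda+\sup_\lambda\,\langle\lambda\rangle|\hat u(\lambda)|.$$

Then $\sup|u|\le\|u\|=\|u^*\|$. Also $\|uu'\|\lesssim\|u\|\|u'\|$, because $\langle\lambda\rangle\lesssim\langle\mu\rangle+\langle\lambda-\mu\rangle$. For an interval $I$ of length $\tau\le1$,

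$$\left|\int_Ie^{i\lambda t}u(t)\,{\rm d}t\right|\lesssim\tau^\theta\langle\lambda\rangle^{\theta-1}\|u\|. \tag{S3}$$

To see this, note that $|\hat 1_I(\nu)|\le\min(\tau,2/|\nu|)\lesssim\tau^\theta\langle\nu\rangle^{\theta-1}$. The left side is therefore $\lesssim\tau^\theta\int|\hat u(\mu)|\langle\lambda+\mu\rangle^{\theta-1}{\rm d}\mu$. For $|\mu|\le|\lambda|/2$ use the first term of the norm, and for $|\mu|>|\lambda|/2$ use the second.

Let $b_{\bf k}=e^{ik^2t}a_{\bf k}$ and $M_s(t)=\sup_{\bf k}\langle k\rangle^s|a_{\bf k}(t)|$.

**Lemma 2.** *There is $c>0$ such that, if $\tau\le c\,(1+M_{\sigma_0}(t_0))^{-2/\theta}$, each $b_{\bf k}$ coincides on $I=[t_0,t_0+\tau]$ with a function $u_{\bf k}$ satisfying*

$$\|u_{\bf k}\|\lesssim M_s(t_0)\,\langle k\rangle^{-s}\quad\text{for }s=\sigma_0\text{ and }s=\sigma. \tag{S4}$$

*Proof.* Write $\dot b_{\bf k}=-\Gamma_{\bf k}b_{\bf k}+F_{\bf k}+G_{\bf k}$. Here $F_{\bf k}=-i\sum e^{-i\Omega t}b_1b_2^*b_3$ is summed over nontrivial triples, and $G_{\bf k}$ contains the trivial triples and the drive. With $\kappa=1+\Gamma_{\bf k}$ and $H_{\bf k}=1_I\,(F_{\bf k}+G_{\bf k}+b_{\bf k})$, define

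$$u_{\bf k}(t)=e^{-\kappa|t-t_0|}\,b_{\bf k}(t_0)+\int_{-\infty}^te^{-\kappa(t-t')}H_{\bf k}(t')\,{\rm d}t'.$$

This equals $b_{\bf k}$ on $I$. The two terms have Fourier transforms of modulus $2\kappa|b_{\bf k}(t_0)|/(\kappa^2+\lambda^2)$ and $|\hat H_{\bf k}|/|\kappa+i\lambda|$. Hence, uniformly in $\kappa\ge1$,

$$\|u_{\bf k}\|\lesssim|b_{\bf k}(t_0)|+\sup_\lambda|\hat H_{\bf k}|+\int\frac{|\hat H_{\bf k}|}{\langle\lambda\rangle}\,{\rm d}\lambda. \tag{S5}$$

By Cauchy–Schwarz and Plancherel, a source bounded by $B$ on an interval of length $\tau$ contributes $O(\tau^{1/2}B)$ to the last two terms.

Let $D_s(\tau)=\sup_{\bf k}\langle k\rangle^s\|u_{\bf k}\|$. Since $H^2$ is an algebra, Eq. (S1) shows that $\langle k\rangle^s|F_{\bf k}+G_{\bf k}+b_{\bf k}|$ is bounded on compact time intervals, uniformly in ${\bf k}$. So $D_s$ is finite and continuous in $\tau$, with $D_s(0)\lesssim M_s(t_0)$.

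We now estimate the source. Since $\sigma_0>1$, we have $\sum n_{\bf l}\lesssim D_{\sigma_0}^2$, and hence

$$|G_{\bf k}+b_{\bf k}|\lesssim(1+D_{\sigma_0}^2)\,D_s\langle k\rangle^{-s}.$$

In each term of $F_{\bf k}$, the longest vector has $\langle k_j\rangle\ge\langle k\rangle/3$. We bound its amplitude using $D_s$, and the other two using $D_{\sigma_0}$. Equation (S3) then gives

$$\big|\widehat{1_IF_{\bf k}}(\lambda)\big|\lesssim\tau^\theta D_{\sigma_0}^2D_s\,\langle k\rangle^{-s}\sum_\Omega S_{\bf k}(\Omega)\langle\lambda+\Omega\rangle^{\theta-1}. \tag{S6}$$

By Eq. (S2), the last sum is bounded in $\lambda$. Its integral against $\langle\lambda\rangle^{-1}$ is also bounded, because $\int\langle\lambda\rangle^{-1}\langle\lambda+\Omega\rangle^{\theta-1}{\rm d}\lambda\lesssim\langle\Omega\rangle^{2\theta-1}$. Inserting these bounds into Eq. (S5),

$$D_s\le CM_s(t_0)+C\tau^\theta(1+D_{\sigma_0}^2)D_s.$$

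For $s=\sigma_0$, continuity in $\tau$ gives $D_{\sigma_0}\le2CM_{\sigma_0}(t_0)$ as long as $C\tau^\theta[1+4C^2M_{\sigma_0}(t_0)^2]\le1/4$. Under the same condition, the last term can be absorbed into the left side for $s=\sigma$. ∎

### Current through wavenumber $K$

Using Eq. (3) and symmetrising,

$$\dot Q_K=-\frac12\,{\rm Im}\sum_{{\bf k}_1-{\bf k}_2+{\bf k}_3={\bf k}_4}\Delta\,a_1a_2^*a_3a_4^*+{\rm Im}\sum_{{\bf k},{\bf l}}(h_{\bf k}-h_{\bf l})\,a_{\bf k}^*V_{{\bf k}-{\bf l}}\,a_{\bf l}, \tag{S7}$$

where $\Delta=h_1-h_2+h_3-h_4$.

**Lemma 3.** *For $2<\gamma<4$ and $0<3\theta<\gamma-2$,*

$$\sum_{{\bf k}_1-{\bf k}_2+{\bf k}_3={\bf k}_4}|\Delta|\,\langle\Omega\rangle^{\theta-1}\prod_{j=1}^4\langle k_j\rangle^{-\gamma/2}\lesssim K^{4-2\gamma+3\theta}. \tag{S8}$$

*Proof.* Order the sizes of the four vectors as $P_1\ge P_2\ge P_3\ge P_4$. Momentum conservation gives $P_2\gtrsim P_1$, and $\Delta\ne0$ requires $P_1\gtrsim K$. Write $W$ for the product of weights, so that $W\lesssim P_1^{-\gamma}(P_3P_4)^{-\sigma}$.

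For given sizes there are $O(P_1^2P_3^2P_4^2)$ quartets in all. For each $\Omega$ there are $O(P_4^2P_1^{2+\theta})$: choose the shortest vector and the other vector that enters with the same sign, and apply Lemma 1(a) to the remaining pair. Moreover, $|\Omega|\lesssim P_1^2$, so $\sum_\Omega\langle\Omega\rangle^{\theta-1}\lesssim P_1^{2\theta}$. Summing over $P_2$ and $P_4$, and using $\sigma<2$, we obtain for fixed $P_1$ and $P_3$

$$\sum W\lesssim P_1^{2-\gamma}P_3^{4-\gamma},\qquad\sum\langle\Omega\rangle^{\theta-1}W\lesssim P_1^{2-\gamma+3\theta}P_3^{2-\gamma}. \tag{S9}$$

For $P_3>K$, use $|\Delta|\le2$ and the second bound. Both powers are negative, so summing over $P_1$ and $P_3$ gives $O(K^{4-2\gamma+3\theta})$.

For $P_3\le K$, use the fact that $h$ vanishes at the origin and is Lipschitz in $k^2$, with constant $4/(3K^2)$. Let ${\bf k}_a$ and ${\bf k}_b$ be the two longest vectors. If they enter $\Omega$ with opposite signs, then $|k_a^2-k_b^2|\le|\Omega|+CP_3^2$. If they enter with the same sign, then $k_a^2+k_b^2\le|\Omega|+CP_3^2$. In either case $|\Delta|\lesssim\min(1,|\Omega|/K^2)+P_3^2/K^2$, and so

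$$|\Delta|\langle\Omega\rangle^{\theta-1}\lesssim K^{2\theta-2}+\frac{P_3^2}{K^2}\langle\Omega\rangle^{\theta-1}.$$

By Eq. (S9), these two terms contribute at most a constant times $K^{2\theta-2}P_1^{2-\gamma}P_3^{4-\gamma}$ and $K^{-2}P_1^{2-\gamma+3\theta}P_3^{4-\gamma}$, respectively. Since $\gamma<4$, summing over $P_3\le K$ and $P_1\gtrsim K$ again gives $O(K^{4-2\gamma+3\theta})$. ∎

*Proof of Theorem 1.* Take $\sigma_0=\sigma$ and $\theta<\min\{\delta/3,(\gamma-2)/12\}$. Divide $[0,T]$ into $O((1+T)(1+A)^{1/\theta})$ intervals on which Lemma 2 applies. On each of them, $\|u_{\bf k}\|\lesssim A^{1/2}\langle k\rangle^{-\sigma}$.

On such an interval, $a_1a_2^*a_3a_4^*=e^{-i\Omega t}u_1u_2^*u_3u_4^*$. By Eqs. (S3) and (S8), the first term of Eq. (S7) integrates to $O(A^2K^{4-2\gamma+3\theta})$.

For the second term, extend $V_{\bf q}$ beyond the interval by letting it fall linearly to zero in unit time. The extension has norm $O(v_{\bf q})$. We have $|h_{\bf k}-h_{\bf l}|\langle k^2-l^2\rangle^{\theta-1}\lesssim K^{2\theta-2}$, and this factor vanishes unless $k$ or $l$ exceeds $K/2$. By Eqs. (S3) and (S1), the integral is

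$$\lesssim AK^{2\theta-2}\sum_{k\ge K/2}\langle k\rangle^{-\gamma}\lesssim AK^{2\theta-\gamma}\le AK^{4-2\gamma+2\theta}.$$

Adding the intervals proves Eq. (6), with $p=2+1/\theta$. ∎

### Ensemble-averaged spectra

Suppose that $\mathbb E\,n_{\bf k}(t)^r\le C_r\langle k\rangle^{-\gamma r}$ for all ${\bf k}$, $t$ and positive integers $r$. Choose $\gamma'\in(2,\gamma)$, and let $Y(t)=1+\sup_{\bf k}\langle k\rangle^{\gamma'}n_{\bf k}(t)$. For large $r$,

$$\mathbb E\,(Y-1)^r\le C_r\sum_{\bf k}\langle k\rangle^{-(\gamma-\gamma')r}<\infty,$$

so all moments of $Y(t)$ are bounded uniformly in time.

Let $Y_*$ be the maximum of $Y$ on $[j,j+1]$, attained at $t_*$. By Lemma 2, with $\sigma_0=\sigma=\gamma'/2$, the function $Y$ can grow by at most a fixed factor in a time $cY^{-1/\theta}$. Hence $Y\gtrsim Y_*$ on the interval of length $cY_*^{-1/\theta}$ preceding $t_*$, or else that interval reaches $t=0$ and $Y(0)\gtrsim Y_*$. In either case

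$$Y_*^p\lesssim Y(0)^p+\int_{\max(j-1,0)}^{j+1}Y^{p+1/\theta}\,{\rm d}t.$$

Apply Theorem 1 on each unit interval, with exponent $\gamma'$ and $A=Y_*$, and take expectations. This gives $\mathbb E|Q_K(T)|\lesssim(1+T)K^{4-2\gamma'+\delta}$, with a constant that also depends on the $C_r$. Since $\gamma'$ can be arbitrarily close to $\gamma$, the claim follows.

### Energy flux and the cascade front

Here constants may also depend on $A$ and on the initial state, and we take $t,T\ge1$. The initial $H^2$ norm gives $\mathcal N_K(0)\lesssim K^{-4}$.

If $\Gamma_{\bf k}=0$ for $k<k_{\rm D}$, then by Eq. (5) the number of lost particles is at most $Q_{k_{\rm D}}(T)+\mathcal N_{k_{\rm D}}(0)$. Multiplying by $k_{\rm D}^2/T$ gives Eq. (7).

For $\Gamma=0$, Theorem 1 gives

$$\mathcal N_K(t)\lesssim t\,K^{4-2\gamma+\delta}. \tag{S10}$$

Setting $K=k_{\rm cf}$ and using $\mathcal N_{k_{\rm cf}}\gtrsim k_{\rm cf}^{2-\gamma}$ yields $k_{\rm cf}^{\gamma-2-\delta}\lesssim t$.

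The total energy changes at the rate $\int\dot V|\psi|^2$, which is bounded, and the interaction energy is positive. So the kinetic energy $E=\sum k^2n_{\bf k}$ is $O(t)$. As $E\ge k_{\rm cf}^2\mathcal N_{k_{\rm cf}}/4$, this yields $k_{\rm cf}^{4-\gamma}\lesssim t$. Letting $\delta\to0$ proves Eq. (8).

For $3<\gamma<4$, use Eq. (4) below $K$, and Eq. (S10) at $K,2K,4K,\dots$. For small $\delta$ the sum converges, giving $E\lesssim K^{4-\gamma}+tK^{6-2\gamma+\delta}$. The choice $K=t^{1/(\gamma-2)}$ gives the sublinear growth stated in the main text.

Finally, if $n_{\bf k}\le A\langle k\rangle^{-4}$, then Eq. (S10) holds for every $\gamma\in(2,4)$. A front with $\mathcal N_{k_{\rm cf}}\gtrsim k_{\rm cf}^{-2}$ then obeys $k_{\rm cf}^{2-\delta}\lesssim t$ for every $\delta>0$, so $-\beta\le1/2$.

### Saturation of the bound

*Proof of Theorem 2.* Take

$$a_{\bf k}(0)=K^{-\sigma}e^{-ih_{\bf k}}\ \text{ for }k\le2K,\qquad a_{\bf k}(0)=0\ \text{ for }k>2K.$$

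Smooth data give a global solution of the defocusing equation [20]. These data are even in $x$ and $y$, so the solution also satisfies reflecting boundary conditions.

*Leading term.* First freeze each $b_{\bf k}$ at its initial value in Eq. (S7), and integrate over a time $\pi$. Since $\Omega$ is even, all nonresonant terms cancel exactly, leaving

$$\frac\pi2\,K^{-2\gamma}\sum_{\Omega=0,\ k_j\le2K}\Delta\sin\Delta. \tag{S11}$$

Every term is nonnegative, because $|\Delta|\le2<\pi$. Consider the rectangles

$${\bf k}_1=(x',y),\quad{\bf k}_2=(x,y),\quad{\bf k}_3=(x,y'),\quad{\bf k}_4=(x',y'),$$

with integers $0\le x,y\le0.1K$ and $K\le x',y'\le1.1K$. They are resonant, have $\Delta=1$, and number $\gtrsim K^4$. So the expression (S11) is at least $c_0K^{4-2\gamma}$, for some $c_0>0$.

*The envelope persists.* Put $\sigma_0=1+\delta/8<\sigma$ and $d=K^{\sigma_0-\sigma}$. Then $M_\sigma(0)\le9$ and $M_{\sigma_0}(0)\le9d$. For $T\le K^{\gamma-2-\delta}$,

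$$(1+T)\,d^2\lesssim K^{-3\delta/4}. \tag{S12}$$

As long as $M_{\sigma_0}\le18d\le1$, Lemma 2 applies on consecutive intervals of a fixed length, which we choose to divide $\pi$. With $V=0$ we have $|G_{\bf k}|\lesssim d^2|b_{\bf k}|$. Together with Eq. (S6) at $\lambda=0$, applied to $[t_0,t]$, this gives on an interval starting at $t_0$

$$|b_{\bf k}(t)-b_{\bf k}(t_0)|\lesssim d^2M_s(t_0)\langle k\rangle^{-s},\qquad s=\sigma_0,\ \sigma. \tag{S13}$$

Each $M_s$ therefore grows by a factor of at most $1+Cd^2$ per interval. By Eq. (S12) and induction, it at most doubles over the whole time range once $K$ is large. This proves Eq. (4) with $A=18^2$. Summing Eq. (S13) also gives

$$|b_{\bf k}(t)-b_{\bf k}(0)|\lesssim(1+T)\,d^3\langle k\rangle^{-\sigma_0}.$$

*The error is small.* On each interval, $y_{\bf k}=b_{\bf k}-b_{\bf k}(t_0)$ vanishes at $t_0$ and solves $\dot y_{\bf k}=-y_{\bf k}+(F_{\bf k}+G_{\bf k}+y_{\bf k})$. By the construction in Lemma 2 and Eqs. (S5), (S6) and (S13), it has an extension of norm $O(d^3\langle k\rangle^{-\sigma_0})$. Constants extend using a smooth cutoff.

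Thus, on each interval, $b_{\bf k}$ is the sum of $b_{\bf k}(0)$, of norm $O(d\langle k\rangle^{-\sigma_0})$, and a remainder of norm $O((1+T)d^3\langle k\rangle^{-\sigma_0})$. Apply Eq. (S3), and Lemma 3 with $2\sigma_0$ in place of $\gamma$. Freezing the amplitudes changes the integral of Eq. (S7) over a time $\pi$ by at most

$$C(1+T)\,d^6K^{4-4\sigma_0+3\theta}=C(1+T)\,d^2\,K^{4-2\gamma+3\theta}\lesssim K^{4-2\gamma-3\delta/4+3\theta}.$$

Since $3\theta<(\sigma_0-1)/2=\delta/16$, this is below $\frac12c_0K^{4-2\gamma}$ for large $K$. Adding the $T/\pi$ periods proves Eq. (9). ∎
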